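\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqe}{\mathbb F_{q^e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension and Structure of Large Divisible Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

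\begin{document}
\maketitle

\begin{abstract}
We study arbitrary $\fq$-subspaces of $n\times m$ matrices, $n\le m$, in which every rank is a multiple of $e$. We prove that such a code has dimension at most $mn/e$ and that, for $n\ge2e$, the only code attaining this bound is the expansion of a full matrix space over $\fqe$. This holds for every $q$ if $m\ge5n/2$, and for $q>n$ if $e$ divides $m$ or $n$. A rank-metric version of the Gleason--Pierce--Ward theorem follows.

We then determine how large a divisible code must be in order to come from $\fqe$. Let $m=Me$ and $n=Ne$ with $N\ge3$, and let $q$ be large. If $M>N$, every $e$-divisible code of dimension greater than $e(MN-N+1)$ is an expansion from $\fqe$, and this threshold is exact. If $M=N$, every $e$-divisible code of dimension greater than $e(N^2-N+2)$ is an expansion or consists of alternating forms over $\F_{q^{e/2}}$. For even $e$ and $N\ge4$ this again gives the exact threshold.
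\end{abstract}

\section{Introduction}

A code is divisible when its weights have a common divisor $e>1$. In the Hamming metric this condition is very restrictive. Ward showed that a divisor coprime to the characteristic can only come from repeating coordinates, and the Gleason--Pierce--Ward theorem lists the possible divisors of codes of rate $1/2$; see~\cite{Ward81}. His divisible code bound~\cite{Ward92} limits the dimension in terms of the weights.

In the rank metric~\cite{Delsarte}, the counterpart of repetition is field expansion: a matrix of rank $i$ over $\fqe$ becomes a matrix of rank $ei$ over $\fq$. Polverino, Santonastaso, Sheekey and Zullo~\cite{PSSZ} asked whether every $e$-divisible space of matrices arises in this way. Alternating matrices show that it need not, and they therefore concentrated on $\F_{q^m}$-linear codes. For these they obtained a positive answer when $m$ divides the length, and counterexamples for other parameters. De Beule, Demuys, Polverino and Zullo~\cite{DDPZ} recently found further positive cases for $q\ge m$, by means of a theorem of Csajb\'ok, Marino and Pepe~\cite{CMP}. These arguments work with the linear set of the code, which is available only under $\F_{q^m}$-linearity.

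For general spaces of matrices, the closest earlier results are dimension bounds. A space of $n\times m$ matrices of constant rank $r$ has dimension at most $m+n-r$~\cite{DGMS}, and at most $\max\{m,n\}$ if $q>r$~\cite{Gow15}. For square matrices of order $m$ and $q>r$, Gow obtained the bound $2m$ when the nonzero ranks are $r$ and $m$~\cite{Gow17}, and the bound $sm$ when there are $s$ nonzero ranks, the largest being $r\le\lceil m/2\rceil$~\cite{Gow18}.

In this paper we return to the original question, for all $\fq$-linear codes. Let $\cC$ be an $e$-divisible space of $n\times m$ matrices with $n\le m$. Suppose that $m\ge5n/2$, or that $q>n$ and $e$ divides $m$ or $n$. Our first result is the bound
\[
  \dim\cC\le m\lfloor n/e\rfloor
\]
(Theorem~\ref{thm:bound}). For $q>n$, the cases $n<2e$, $m=n=2e$ and $m\ge2n-1$ of this inequality follow from Gow's results. If $n\ge2e$, a code of dimension $mn/e$ must be the expansion of the full matrix space over $\fqe$ (Theorem~\ref{thm:equality}). In particular, for $q>n\ge3$, the only divisible codes of rate at least $1/2$ are the expansions of the full matrix spaces over $\F_{q^2}$ (Corollary~\ref{cor:GPW}).

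Our main result describes the codes below the bound. Let $m=Me$ and $n=Ne$, as is necessary for expansions to exist, with $M\ge N\ge3$. Let $q\ge c_04^m$, where $c_0$ is an absolute constant. If $M>N$ and
\[
  \dim\cC>e(MN-N+1),
\]
then $\cC$ is an expansion from $\fqe$. If $M=N$ and $\dim\cC>e(N^2-N+2)$, the only other possibility is that $\cC$ consists of alternating forms over $\F_{q^{e/2}}$ (Theorem~\ref{thm:main}). This determines the largest dimension of a counterexample to the question of~\cite{PSSZ} exactly when $M>N$, and when $M=N\ge4$ and $e$ is even. In the other square cases it determines it to within $e$ (Corollary~\ref{cor:threshold}). These results are complementary to those of~\cite{PSSZ,DDPZ}, which assume more linearity but also apply in small dimension.

The statements parallel the theorem of Flanders on spaces of bounded rank~\cite{Flanders,Meshulam} and its refinements~\cite{AL,dSP}. We use Flanders' lemma throughout and, like Gow, we argue by shortening. The main additional tool is a congruence modulo $q^e-1$ for the fibres of the evaluation map of the code. It implies that shortening at one general row and one general column removes $e$ rows and $e$ columns. The extension field is then reconstructed from the subspaces that are removed.

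\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and records some facts on words of maximum rank. The bound and its extremal codes are the subject of Section~\ref{sec:bound}. Section~\ref{sec:fibres} establishes the congruence and its effect on shortening. The classification is proved in Section~\ref{sec:main}, and Section~\ref{sec:sharp} discusses its sharpness.

\section{Preliminaries}\label{sec:prelim}

Throughout, $e\ge2$ is an integer, and $V$ and $W$ are $\fq$-spaces of dimensions $n$ and $m$. Dimensions are taken over $\fq$.

\subsection{Matrix codes and shortening}

A \textbf{code} is an $\fq$-subspace $\cC$ of the space of bilinear forms $V\times W\to\fq$. It is \textbf{$e$-divisible} if all its words have rank divisible by $e$, a property inherited by subcodes. We write $\rho(\cC)$ for the largest rank in $\cC$.

A word $A$ has kernels $\ker_VA\le V$ and $\ker_WA\le W$. Their intersections over all $A\in\cC$ are the \textbf{radicals} $\rad_V\cC$ and $\rad_W\cC$. If these have codimensions at most $n'$ and $m'$, we say that $\cC$ \textbf{fits in} $n'\times m'$. By removing or adding radical vectors, we may then treat $\cC$ as a code of that size.

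For $z$ in $V$ or in $W$, the \textbf{shortened code} $\cC_z$ consists of the words having $z$ in their kernel. We put $\cC_{z_1,\dots,z_j}=\bigcap_i\cC_{z_i}$. The \textbf{evaluation map} is
\[
  \beta:V\times W\to\cC^*,\qquad \beta(v,w)(A)=A(v,w).
\]
For $v\in V$ let
\[
  R(v)=\beta(v,W),\qquad d(v)=\dim R(v),\qquad v^\perp=\{w\in W:\beta(v,w)=0\},
\]
and define $R(w)$, $d(w)$ and $w^\perp$ symmetrically. Thus $R(z)$ is the annihilator of $\cC_z$, and $d(z)$ is the codimension of both $\cC_z$ and $z^\perp$. In particular $d(v)\le m$ and $d(w)\le n$.

\subsection{Expansions and alternating codes}

\begin{definition}
A code $\cC$ is an \textbf{expansion} from $\fqe$ if the $\fq$-structures of $V$ and $W$ extend to $\fqe$-structures such that $A(\lambda v,w)=A(v,\lambda w)$ for all $A\in\cC$ and $\lambda\in\fqe$. Equivalently, every word is the trace of an $\fqe$-bilinear form. The \textbf{full expansion} consists of all these traces, and has dimension $mn/e$.
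\end{definition}

\begin{definition}
Let $e=2f$ and $m=n=Ne$. A code is of \textbf{alternating type} if, for some $\fq$-linear identification of $W$ with $V$ and some $\F_{q^f}$-structure on $V$ extending its $\fq$-structure, every word is the trace of an alternating $\F_{q^f}$-bilinear form.
\end{definition}

Both kinds of codes are $e$-divisible. The space of all traces of alternating forms has dimension
\begin{equation}\label{eq:alt}
  f\binom{2N}{2}=Nn-\frac n2 .
\end{equation}

\subsection{Words of maximum rank}

\begin{lemma}[Flanders~\cite{Flanders}]\label{lem:flanders}
Let $\tau$ be an element of maximum rank $r$ in an $\fq$-space of linear maps, and let $q>r$. Then every map in the space sends $\ker\tau$ into the image of $\tau$.
\end{lemma}

We call $w\in W$ \textbf{regular} for $\cC$ if $d(w)$ is maximal among the vectors of $W$ and $\rho(\cC_w)=\rho(\cC)$. Regular vectors of $V$ are defined in the same way. The next two lemmas also hold with $V$ and $W$ interchanged.

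\begin{lemma}\label{lem:regular}
Let $q>r=\rho(\cC)\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A\in\cC$ has rank $r$, then every word of $\cC$ vanishes on $\ker_VA\times\ker_WA$. Hence $d(w)\le r$ for $w\in\ker_WA$.
\item If $w$ is regular, then $d(w)=r$, and $w^\perp=\rad_V\cC_w=\ker_VA$ for every $A\in\cC_w$ of rank $r$.
\item If $\rho(\cC_w)=r$ for all $w\in W$, then the regular vectors span $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates Lemma~\ref{lem:flanders}. If $w$ is regular, then $d(w)\le r$ by (a). Lemma~\ref{lem:flanders}, applied to the maps $\beta(\cdot,w')$, gives $\beta(w^\perp,W)\subseteq R(w)$. So $w^\perp\subseteq\rad_V\cC_w\subseteq\ker_VA$, and (b) follows by comparing codimensions.

For (c), take an $r\times r$ minor of $\beta(\cdot,w)$ that is nonzero as a polynomial in $w$. If the regular vectors lay in a hyperplane, the product of this minor with a linear form would vanish on $W$. This is impossible for a nonzero homogeneous polynomial of degree at most $q$.
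\end{proof}

Over small fields the following weaker form of (a) survives.

\begin{lemma}\label{lem:small}
For every $q$, if $A\in\cC$ has rank $r=\rho(\cC)$ and $v\in\ker_VA$, then $d(v)\le2r$.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_r$ and $w_1,\dots,w_r$ such that $g(B)=\det(B(v_i,w_j))$ is nonzero at $A$. The subcode $\cC'$ defined by $B(v,w_j)=0$ for all $j$ has codimension at most $r$ and contains $\cC_v$. If $B\in\cC'\setminus\cC_v$, then $g(B)=0$, since otherwise $B$ would have a nonzero minor of order $r+1$. So, on a complement of $\cC_v$ in $\cC'$, of dimension $t$, the function $B\mapsto g(A+B)$ is nonzero only at the origin. A polynomial with this property has degree at least $t(q-1)$. Hence $t\le r$.
\end{proof}

The last lemma of this section uses the method of~\cite{Ward92}. For constant rank this count appears in~\cite{DGMS,Gow15}.

\begin{lemma}\label{lem:ward}
Suppose that the nonzero ranks of $\cC$ are among $r_1,\dots,r_s\in[1,n]$, and that $d(v)\le D$ for all $v\in V$. Then $\dim\cC\le sD+\sum_i(n-r_i)$.
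\end{lemma}

\begin{proof}
We may assume that $k=\dim\cC>sD$. For $0\le j\le s$, the integer
\[
  \sum_{A\in\cC}q^{j(n-\rk A)}=\sum_{v_1,\dots,v_j\in V}|\cC_{v_1,\dots,v_j}|
\]
is divisible by $q^{k-sD}$. With $P(x)=\prod_i(x-q^{n-r_i})$, the same is therefore true of
\[
  \sum_{A\in\cC}P(q^{n-\rk A})=P(q^n)=\prod_iq^{n-r_i}(q^{r_i}-1).\qedhere
\]
\end{proof}

\section{The divisible code bound}\label{sec:bound}

We first bound the dimension in terms of the maximum rank.

\begin{proposition}\label{prop:rank}
Let $n\le m$, and let $\cC$ be $e$-divisible with $\rho(\cC)\le se$. Assume one of the following:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $q>se$ and $m\ge(s+1)e$;
\item $m\ge5n/2$.
\end{enumerate}
Then $\dim\cC\le sm$. If equality holds, $s\ge1$ and $n<m$, then there is $v\in V$ with $d(v)=m$, and every such $v$ satisfies $\rho(\cC_v)\le(s-1)e$.
\end{proposition}

\begin{proof}
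We use induction on $s$, the case $s=0$ being trivial. Put $r=se$. If $\rho(\cC)<r$ the inequality is strict, so let $\rho(\cC)=r$.

Suppose first that $\rho(\cC_z)<r$ for some $z$ in $V$ or $W$. Then $\dim\cC\le d(z)+(s-1)m\le sm$. Equality forces $d(z)=m$, and so $z\in V$ if $n<m$.

Suppose now that $\rho(\cC_z)=r$ for all $z$. We show that $\dim\cC<sm$. Under (H2), Lemmas~\ref{lem:small} and~\ref{lem:ward} give
\[
  \dim\cC\le 2rs+\sum_{i=1}^s(n-ie)<s\left(n+\tfrac32r\right)\le sm .
\]
Under (H1), Lemma~\ref{lem:regular}(c) provides regular vectors $v$ and $w$ with $\beta(v,w)\ne0$. Then $R(v)$ and $R(w)$ have dimension $r$ and meet nontrivially, so $\cC_{v,w}$ has codimension less than $2r$. Its radicals contain $w^\perp$ and $v^\perp\oplus\langle w\rangle$. Hence it fits in $r\times r$ and has no word of rank $r$. The induction hypothesis, with $r$ in place of $m$ and $n$, yields
\[
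  \dim\cC<2r+(s-1)r=s(s+1)e\le sm .
\]

Finally, $m>r$ under (H1) and $m>2r$ under (H2). By Lemmas~\ref{lem:regular}(a) and~\ref{lem:small}, a vector with $d(v)=m$ lies in the kernel of no word of rank $r$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $n\le m$. Assume that $m\ge5n/2$, or that $q>n$ and $e$ divides $m$ or $n$. Then every $e$-divisible code satisfies $\dim\cC\le m\lfloor n/e\rfloor$.
\end{theorem}

\begin{proof}
Put $N=\lfloor n/e\rfloor$. If $m\ge5n/2$, or if $q>n$ and $m\ge(N+1)e$, apply Proposition~\ref{prop:rank} with $s=N$. In the remaining case $q>n=Ne$. For $v\ne0$ we then have $\rho(\cC_v)\le(N-1)e$, and the proposition gives $\dim\cC\le m+\dim\cC_v\le Nm$.
\end{proof}

\begin{theorem}\label{thm:equality}
Under the assumptions of Theorem~\ref{thm:bound}, let $n\ge2e$, and let $\cC$ be $e$-divisible of dimension $mn/e$. Then $e$ divides $m$ and $n$, and $\cC$ is a full expansion from $\fqe$.
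\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bound}, $n=Ne$ with $N\ge2$. For $0\le s<N$, call a subcode $\cD$ \emph{$s$-extremal} if $\rad_V\cD\neq0$, $\rho(\cD)\le se$ and $\dim\cD=sm$. Such a code fits in $(n-1)\times m$, so all of Proposition~\ref{prop:rank} applies to it. In particular $\rho(\cD)=se$. We prove by induction on $s$ that
\begin{equation}\label{eq:pure}
  \operatorname{codim}\rad_V\cD=se\qquad\text{for every $s$-extremal }\cD .
\end{equation}
This is clear for $s=0$. In Steps 1 and 2, the symbols $d$, $R$, $\beta$ and $\perp$ refer to $\cD$.

\emph{Step 1: the case $s=1$.}
Let $q>n$. Since $d(w)<m$, every $\cD_w$ is nonzero, so the regular vectors span $W$. Suppose that $w,w'$ are regular and $w^\perp\ne w'^\perp$. By Lemma~\ref{lem:regular}(b), the words of $\cD_{w,w'}$ have rank less than $e$, so $\cD_{w,w'}=0$. Moreover $0\ne\beta(w^\perp,w')\subseteq R(w)\cap R(w')$. Hence $m=\dim\cD<2e$, a contradiction. So $w^\perp$ is the same for all regular $w$, and it equals $\rad_V\cD$.

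Let $m\ge5n/2$, so that $m>4e$. By Lemma~\ref{lem:small}, each $v$ has $d(v)\le2e$ or $d(v)=m$, according as $\cD_v\ne0$ or $\cD_v=0$. As $d$ is subadditive, the vectors of the first kind form a subspace $V_1$. It contains $\ker_VA$ for every nonzero word $A$. So it has codimension $b\le e$, and every nonzero word has rank $e-b$ on $V_1\times W$. If $b<e$, Lemma~\ref{lem:ward} applied to these restrictions gives $m\le n+e$, which is false. Hence $b=e$ and $V_1=\rad_V\cD$.

\emph{Step 2: the case $s\ge2$.}
If $\cE$ is $(s-1)$-extremal and $x\in V\setminus\rad_V\cE$, then $\rho(\cE_x)\le(s-2)e$ by \eqref{eq:pure}. Proposition~\ref{prop:rank} then shows that
\begin{equation}\label{eq:onto}
  \cE\to W^*,\quad A\mapsto A(x,\cdot),\qquad\text{is surjective.}
\end{equation}
Choose $v$ with $d(v)=m$, so that $\cD_v$ is $(s-1)$-extremal, and choose $v'\notin\rad_V\cD_v$. By \eqref{eq:onto}, $\cD_{v,v'}$ has codimension $2m$ in $\cD$. Hence $d(v')=m$, the code $\cD_{v'}$ is $(s-1)$-extremal, and $\cD=\cD_v+\cD_{v'}$.

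Counting the pairs $(A,w)$ with $0\ne w\in\ker_WA$ gives
\[
  \sum_{w\ne0}q^{-d(w)}\ge q^{m-se}-1\ge q^{m-se-1},
\]
so some $w\ne0$ has $d(w)\le se$. By \eqref{eq:onto}, $w^\perp\subseteq\rad_V\cD_v\cap\rad_V\cD_{v'}=\rad_V\cD$. This proves \eqref{eq:pure}.

\emph{Step 3: the field.}
We return to $\cC$. For $v\ne0$, Proposition~\ref{prop:rank} shows that $d(v)=m$ and that $\cC_v$ is $(N-1)$-extremal. So $K_v=\rad_V\cC_v$ has dimension $e$. If $0\ne x\in K_v$, then $R(x)=R(v)$ and $K_x=K_v$. Each $x\in K_v$ therefore determines an endomorphism $\varphi$ of $W$ by
\begin{equation}\label{eq:phi}
  \beta(x,w)=\beta(v,\varphi w)\qquad(w\in W).
\end{equation}
These maps form an $e$-dimensional space $\Phi_v$. It contains the identity, and its nonzero elements are invertible.

If $v'\notin K_v$, then $\rho(\cC_{v,v'})\le n-2e$, so $\cC_{v,v'}$ is $(N-2)$-extremal. Hence $R(v)\cap R(v')=0$, and $K_{v+v'}\subseteq\rad_V\cC_{v,v'}=K_v\oplus K_{v'}$. Comparing components in \eqref{eq:phi} for $v+v'$, we find $\Phi_{v+v'}\subseteq\Phi_v\cap\Phi_{v'}$. Thus $\Phi_v=\Phi_{v'}$, and $\Phi=\Phi_v$ does not depend on $v$.

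Applying \eqref{eq:phi} twice shows that $\Phi$ is closed under composition. By Wedderburn's theorem it is a field of order $q^e$. The rule $\varphi\cdot v=x$ makes $V$ a $\Phi$-space with $\beta(\varphi\cdot v,w)=\beta(v,\varphi w)$. So $\cC$ is an expansion, and by its dimension it is the full one.
\end{proof}

\begin{corollary}\label{cor:GPW}
Let $3\le n\le m$ and $q>n$. If an $e$-divisible code has dimension at least $mn/2$, then $e=2$, both $m$ and $n$ are even, and the code is a full expansion from $\F_{q^2}$.
\end{corollary}

\begin{proof}
Put $N=\lfloor n/e\rfloor$. By Proposition~\ref{prop:rank}, the dimension is at most $N\max\{m,(N+1)e\}$. If $e\nmid n$, this is less than $mn/2$, because $2N<n$ and $2N(N+1)e<(Ne+1)^2$. So $e\mid n$, and Theorems~\ref{thm:bound} and~\ref{thm:equality} apply.
\end{proof}

\begin{remark}
The condition $n\ge2e$ in Theorem~\ref{thm:equality} is necessary. For $m=n=e$, every semifield of dimension $e$ over $\fq$ gives a code of dimension $mn/e$.
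\end{remark}

\section{Fibres of the evaluation map}\label{sec:fibres}

The next lemma plays the role of Ward's theorem on repeated coordinates~\cite{Ward81}; see~\cite{Kurz} for a similar congruence for additive codes.

\begin{lemma}\label{lem:fibre}
If $\cC$ is $e$-divisible, then $q^e-1$ divides $|\beta^{-1}(u)|$ for every nonzero $u\in\cC^*$.
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $\fq$. Since $\sum_{v,w}\chi(A(v,w))=q^{m+n-\rk A}$ and $\sum_A\chi(-u(A))=0$, we have
\[
  |\cC|\,|\beta^{-1}(u)|=\sum_{A\in\cC}\chi(-u(A))\bigl(q^{m+n-\rk A}-q^{m+n}\bigr).
\]
The right-hand side is $q^e-1$ times an algebraic integer, and $|\cC|$ is coprime to $q^e-1$.
\end{proof}

We combine this with a tangent space argument in the spirit of Terracini's lemma (see~\cite{Zak}).

\begin{proposition}\label{prop:terracini}
Let $q>2^{m+n+2}$, and let $\cC\ne0$ be $e$-divisible. Suppose that $(v,w)$ maximizes each of $d(v)$, $d(w)$ and $t=\dim(R(v)+R(w))$. Then $\cC_{v,w}$ has codimension at most $m+n-e$ in $\cC$, and it fits in $(n-e)\times(m-e)$.
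\end{proposition}

\begin{proof}
Put $h=\max\{\dim v^\perp,\dim w^\perp\}$. For fixed $x$, the solutions $y$ of $\beta(x,y)=u$, if there are any, form a coset of $x^\perp$, and $\dim x^\perp\ge\dim v^\perp$. Together with the symmetric statement, this shows that $q^h$ divides the size of every fibre. By Lemma~\ref{lem:fibre}, each nonzero value of $\beta$ is taken at least $q^h(q^e-1)$ times. As there is at least one such value,
\[
  |\beta(V\times W)|\le\frac{2q^{m+n-h}}{q^e-1}\le4q^{m+n-h-e}.
\]

The differential of $\beta$ at $(v,w)$ is $\tau(x,y)=\beta(x,w)+\beta(v,y)$, and it has rank $t$. Restrict $\beta$ to a suitable affine subspace through $(v,w)$ and keep $t$ suitable coordinates. This gives a map $\fq^t\to\fq^t$ of degree at most $2$ whose Jacobian determinant is a nonzero polynomial of degree at most $t$. The Jacobian is nonzero at $q^t/2$ points or more. By B\'ezout's theorem, each fibre contains at most $2^t$ of these points. Hence $|\beta(V\times W)|\ge q^t/2^{t+1}$.

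Since $\tau(v,-w)=0$, we have $t<m+n$, and the two estimates give $q^{t-(m+n-h-e)}\le2^{t+3}<q$. Therefore $t\le m+n-h-e$, which proves the first assertion.

It also follows that $\dim\ker\tau\ge e+h$. The projections of $\ker\tau$ to $V$ and $W$ have kernels $v^\perp$ and $w^\perp$, so both images have dimension at least $e$. The differentials of $\beta$ form a linear space in which $\tau$ has maximum rank. By Lemma~\ref{lem:flanders}, $R(x)+R(y)\subseteq R(v)+R(w)$ for all $(x,y)\in\ker\tau$. So the two images lie in the radicals of $\cC_{v,w}$.
\end{proof}

The hypothesis on $(v,w)$ holds outside the zero set of a product of three minors, which has degree at most $2(m+n)<q$. Since $m+n-e+(m-e)(n-e)/e=mn/e$, induction gives a bound with no condition on the shape.

\begin{corollary}
If $q>2^{m+n+2}$, then every $e$-divisible code has dimension at most $mn/e$.
\end{corollary}

\section{Codes of small defect}\label{sec:main}

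In this section $m=Me$ and $n=Ne$ with $M\ge N$. The \textbf{defect} of an $e$-divisible code $\cC$ is $\delta=Nm-\dim\cC$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $M\ge N\ge3$ and $q\ge c_04^m$, and let $\cC$ be an $e$-divisible code with
\[
  \delta<\min\{n-e,\ m-2e\}.
\]
Then either $\cC$ is an expansion from $\fqe$, or $M=N$, $e$ is even and $\cC$ is of alternating type.
\end{theorem}

We assume $q\ge c_04^m$ from now on. A property holds for \textbf{almost all} tuples of vectors if the proportion of exceptions is bounded by a quantity that depends only on $c_0$ and tends to $0$ as $c_0\to\infty$. We combine only a bounded number of such properties, and fix $c_0$ at the end. Three facts are used without comment.
\begin{itemize}
\item A nonzero polynomial of degree $O(m^2)$ is nonzero at almost all points.
\item ``For almost all $(x,y)$'' is equivalent to ``for almost all $x$, for almost all $y$''.
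\item Any set containing more than half of a finite group generates it.
\end{itemize}

\subsection{Radicals of shortened codes}

Below, $X$ denotes $V$, or either of $V$ and $W$ when $m=n$. Call $v\in V\setminus\{0\}$ \textbf{ordinary} if $\rho(\cC_{v,w})=n-e$ for more than half of the vectors $w\in W$.

\begin{lemma}\label{lem:ordinary}
Let $N\ge2$, and let $\cC$ be $e$-divisible with $\delta<m-e$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For almost all $(v,w)$ we have $\rho(\cC_{v,w})=n-e$. In particular, almost all $v$ are ordinary.
\item If $N\ge3$ and $\delta<m-2e$, then $\rho(\cC_{v,v',w,w'})\ge n-2e$ for almost all $(v,v',w,w')$.
\item If $v$ is ordinary and $0\ne z\in\rad_X\cC_v$, then $\cC_z=\cC_v$.
\item For every nonzero subcode $\cD$, we have $\rad_X\cD\cap\rad_X\cC_v=0$ for almost all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:terracini}, for almost all $(v,w)$ the code $\cC_{v,w}$ fits in $(n-e)\times(m-e)$, and
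\[
  \dim\cC_{v,w}\ge(N-1)(m-e)-\delta>(N-2)(m-e).
\]
Proposition~\ref{prop:rank} gives (a). As a code of the smaller size, $\cC_{v,w}$ has defect at most $\delta$. Applying (a) to it gives (b).

In (c) we have $\cC_v\subseteq\cC_z$ and $\rho(\cC_z)=n-e$. By Lemma~\ref{lem:regular}(a), every $B\in\cC_z$ satisfies $B(v,w)=0$ for more than half of all $w$. Hence $B\in\cC_v$. By (c), the equality in (d) holds for every ordinary $v\notin\rad_V\cD$.
\end{proof}

From now on $\cC$ satisfies the hypotheses of Theorem~\ref{thm:main}. The next lemma adapts the proof that normal spreads are Desarguesian~\cite{BC} to a family of subspaces that is controlled only almost everywhere. We need the theorem of Blum, Luby and Rubinfeld~\cite{BLR}: if a map between finite abelian groups is additive on all but a proportion $\varepsilon<1/6$ of the pairs, then it agrees with a homomorphism on all but a proportion at most $2\varepsilon$ of its domain.

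\begin{lemma}\label{lem:field}
Put $P_v=\rad_X\cC_v$. Suppose that $\dim P_v=f\ge1$ and $\dim\rad_X\cC_{v,v'}=2f$ for almost all $(v,v')\in V^2$. Then there is an injective additive map $\phi:V\to X$ with $\phi(v)\in P_v$ for almost all $v$.

If $X=V$, then the $\fq$-structure of $V$ extends to an $\F_{q^f}$-structure such that, for almost all $v$, we have $\cC_{\lambda v}=\cC_v$ for every $\lambda\in\F_{q^f}^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ordinary}(b),(d), for almost all $(u,v,v')$ the sum $P_u+P_v+P_{v'}$ is direct, and
\[
  P_{v+v'}\subseteq\rad_X\cC_{v,v'}=P_v\oplus P_{v'} .
\]
These statements may also be applied after an invertible linear change of the variables. So we can fix $u$ such that, for almost all $v$, the space $P_{u+v}$ is the graph of an isomorphism $\theta(v):P_u\to P_v$, and such that the following argument is valid for almost all $(v,v')$.

Let $a\in P_u$, and write $\theta(v+v')a=b+b'$ with $b\in P_v$ and $b'\in P_{v'}$. Then $a+b+b'\in P_{u+v+v'}\subseteq P_{u+v}+P_{v'}$, so $b=\theta(v)a$. Likewise $b'=\theta(v')a$. Thus $\theta(v+v')=\theta(v)+\theta(v')$ in $\Hom(P_u,X)$.

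By~\cite{BLR}, $\theta$ agrees almost everywhere with an additive map $\Theta$. The maps $v\mapsto\Theta(v)a$, for $a\in P_u$, form a group $\Lambda$ of $q^f$ additive maps $V\to X$. For almost all $v$, evaluation at $v$ is a bijection $\Lambda\to P_v$.

Let $0\ne\lambda\in\Lambda$ and $\lambda(x)=0$. For almost all $v$ we have $0\ne\lambda(v)\in P_v\cap P_{v+x}$. Lemma~\ref{lem:ordinary}(c) then gives $\cC_v=\cC_{v+x}$, so $x\in\rad_V\cC_v$. By Lemma~\ref{lem:ordinary}(d), two such radicals almost always meet trivially. Hence $x=0$, and we may take $\phi=\lambda$.

Now let $X=V$, and let $\mu:V\to V$ be additive with $\mu(v)\in P_v$ for almost all $v$. Write $\mu(v)=\lambda_v(v)$ with $\lambda_v\in\Lambda$. For almost all pairs, $P_v\cap P_{v'}=0$ forces $\lambda_v=\lambda_{v+v'}=\lambda_{v'}$. Hence $\mu\in\Lambda$. This applies to the scalars in $\fq$. It also applies to $\lambda\lambda'$ for nonzero $\lambda,\lambda'\in\Lambda$, because $\lambda'$ is bijective and $P_{\lambda'(v)}=P_v$ for almost all $v$. So $\Lambda$ is a finite ring without zero divisors, that is, a field. The last assertion follows from Lemma~\ref{lem:ordinary}(c).
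\end{proof}

The proof of Theorem~\ref{thm:main} now splits into two cases.

\begin{lemma}
One of the following holds for almost all $(v,v')\in V^2$:
\[
  \textup{(I)}\quad\rho(\cC_{v,v'})=n-2e;\qquad\qquad\textup{(II)}\quad\rho(\cC_{v,v'})=n-e .
\]
\end{lemma}

\begin{proof}
Almost all pairs minimize $\dim\cC_{v,v'}$. If none of these pairs admits a word of rank $n-e$, then (I) holds by Lemma~\ref{lem:ordinary}(b). Suppose that one of them admits such a word $A$. Cramer's rule gives a polynomial map of degree at most $2m$ that sends each pair $(v,v')$ into $\cC_{v,v'}$, and sends the given pair to a nonzero multiple of $A$. Some minor of order $n-e$ of this map is a nonzero polynomial of degree at most $2mn$. Hence (II) holds.
\end{proof}

\subsection{Case (I): expansions}

\begin{proposition}\label{prop:I}
In case \textup{(I)}, the code $\cC$ is an expansion from $\fqe$.
\end{proposition}

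\begin{proof}
\emph{Step 1: the structure on $V$.}
By Lemma~\ref{lem:ordinary}(b), for almost all $(v,v',w,w')$ the vectors $w$ and $w'$ are regular for $\cC_{v,v'}$ and lie in the kernel of a common word of rank $n-2e$. By Lemma~\ref{lem:regular}(b), $w^\perp=w'^\perp$ with respect to $\cC_{v,v'}$. Letting $w'$ run over a spanning set, we obtain for almost all $(v,v',w)$:
\begin{equation}\label{eq:two}
  \text{with respect to }\cC_{v,v'},\quad w^\perp=\rad_V\cC_{v,v'}\ \text{ has dimension }2e .
\end{equation}

For almost all $(v,w,w')$, the vectors $w$ and $w'$ are regular for $\cC_v$. Let $K$ and $K'$ be the spaces $w^\perp$ and $w'^\perp$ with respect to $\cC_v$; both have dimension $e$. Let $\cE$ consist of the words of $\cC_v$ whose kernel contains $K+K'$. By \eqref{eq:two}, $\cE\supseteq\cC_{v,v'}$ for almost all $v'$.

Suppose that $K\ne K'$. Then $\rho(\cE)=n-2e>0$. For almost all $(v',w'')$, the subcode $\cC_{v,v',w''}$ of $\cE$ has a word of this rank, so every word of $\cE$ vanishes at $(v',w'')$ by Lemma~\ref{lem:regular}(a). This gives $\cE=0$, a contradiction.

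Hence $K=K'$. Letting $w'$ vary, we see that $\rad_V\cC_v=K$ has dimension $e$. Lemma~\ref{lem:field} now makes $V$ an $\fqe$-space such that, for almost all $v$,
\begin{equation}\label{eq:R}
  R(\lambda v)=R(v)\qquad\text{for all }\lambda\in\fqe^* .
\end{equation}

\emph{Step 2: enlarging $W$.}
The rule $(\lambda g)(v)=g(\lambda v)$ makes $\Hom_{\fq}(V,\cC^*)$ an $\fqe$-space. Let $W_0\cong W/\rad_W\cC$ consist of the maps $\beta(\cdot,w)$, and let $\widetilde W$ be its $\fqe$-span. If $\widetilde W=W_0$, then $e$ divides $\dim\rad_W\cC$. Giving this radical any $\fqe$-structure then exhibits $\cC$ as an expansion. So assume that $\widetilde W\ne W_0$.

Put $\widetilde R(v)=\{g(v):g\in\widetilde W\}$ and $Z(v)=\{g\in\widetilde W:g(v)=0\}$. For $\lambda\ne0$ we have $\widetilde R(\lambda v)=\widetilde R(v)$ and $Z(\lambda v)=\lambda^{-1}Z(v)$. If $v$ satisfies \eqref{eq:R}, then $\widetilde R(v)=R(v)$. So $\dim\widetilde R(v)\le m$ for almost all $v$, and hence for all $v$.

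Call $v$ \emph{good} if it satisfies \eqref{eq:R} and maximizes $\dim\widetilde R(v)$. Almost all $v$ are good, and for these
\begin{equation}\label{eq:sum}
  \widetilde W=W_0+Z(\lambda v)\qquad\text{for all }\lambda\in\fqe^* .
\end{equation}
In particular $Z(v)\ne0$. Let $Y(v)$ be the $\fqe$-span of $Z(v)$. For good $v$, Lemma~\ref{lem:flanders} applied to the evaluation maps on $\widetilde W$ gives $g(V)\subseteq\widetilde R(v)$ for all $g\in Z(v)$, and hence for all $g\in Y(v)$. Therefore, for every $v'$,
\begin{equation}\label{eq:cost}
  \dim\bigl(\widetilde R(v)+\widetilde R(v')\bigr)-\dim\widetilde R(v)\le\operatorname{codim}_{\widetilde W}\bigl(Y(v)+Z(v')\bigr).
\end{equation}

\emph{Step 3: a contradiction.}
We claim that, for some good $v$, the right-hand side of \eqref{eq:cost} is at most $m-e$ for almost all $v'$.

Suppose that $Y(v)=Z(v)$ for all good $v$, and fix a good $v$. For almost all $v'$, the space $Z(v')$ is an $\fqe$-subspace of codimension at most $m$ that does not contain $Z(v)$. The claim follows.

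Otherwise, fix a good $v$ with $Y=Y(v)\ne Z(v)$. Choose a linear form $\ell$ on $\cC^*$ that is nonzero on $\{g(v):g\in Y\}$. For $\lambda\ne0$ this set equals $\{g(\lambda v):g\in Y\}$, which by \eqref{eq:sum} is $\{g(\lambda v):g\in W_0\cap Y\}$. So the pairing $(\lambda,g)\mapsto\ell(g(\lambda v))$ on $\fqe\times(W_0\cap Y)$ has trivial left kernel, and $\dim(W_0\cap Y)\ge e$. Since $\widetilde W=W_0+Y$, the codimension of $Y$ is at most $m-e$. This proves the claim.

Complete $v$ to an $\fqe$-basis $v=v_1,\dots,v_N$ of $V$, using vectors $v'$ as in the claim. The spaces $\widetilde R(v_i)$ span $\cC^*$, so $\dim\cC\le m+(N-1)(m-e)$. This says that $\delta\ge n-e$, contrary to the hypothesis.
\end{proof}

\subsection{Case (II): alternating codes}

\begin{proposition}\label{prop:II}
In case \textup{(II)}, we have $m=n$, the integer $e$ is even, and $\cC$ is of alternating type.
\end{proposition}

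\begin{proof}
Put $r=n-e$ and $k=\dim\cC$. For $v_1,v_2,\ldots\in V$ we abbreviate $\cC_{v_1}$, $\cC_{v_1,v_2},\ldots$ to $\cC_1,\cC_{12},\ldots$. We write $K_1,K_{12},\ldots$ for their radicals in $X$. All statements about these objects are made for almost all tuples.

\emph{Step 1: the code is square.}
Almost all vectors of $V$ and of $W$ are regular for $\cD=\cC_1$. If $z$ is regular, then $|\cD_z|=q^{-r}|\cD|$, and a proportion at least $1-r/q$ of the words of $\cD_z$ have rank $r$. Each word of rank $r$ lies in $\cD_z$ for a proportion $q^{-r}$ of the vectors $z$ on either side. Double counting gives:
\begin{itemize}
\item[$(*)$] if $\Omega$ is a set of regular vectors of density $\eta$ in $V$ or in $W$, then the words of rank $r$ in $\bigcup_{z\in\Omega}\cD_z$ have density at least $\eta(1-r/q)$ in $\cD$.
\end{itemize}
Apply $(*)$ to the set of all regular $w$, and to the set of regular $v_2$ for which $\cD_{v_2}$ shares no word of rank $r$ with any such $\cD_w$. The two resulting sets of words are disjoint. So, for almost all $v_2$, the code $\cD_{v_2}$ does share a word of rank $r$ with $\cD_w$ for some regular $w$.

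Lemma~\ref{lem:regular}(b) then gives $w\in\rad_W\cD_{v_2}$ and $v_2\in\rad_V\cD_w$, so $\cD_{v_2}=\cD_w$. Hence both radicals of $\cC_{12}$ have codimension $r$, and $\cC_{12}$ has codimension $r$ in $\cC_1$. By Theorem~\ref{thm:bound}, $k\le m+r+(N-1)r$, that is, $\delta\ge(N-1)(m-n)$. As $\delta<(N-1)e$, we get $m=n$. From now on $X$ may be either $V$ or $W$, we have $\dim K_{12}=e$, and $\delta<n-2e$.

\emph{Step 2: $K_{12}\cap K_{34}=0$.}
For $0\ne z\in X$, Proposition~\ref{prop:rank} gives $\dim\cC_z\le(N-1)n<k-2e$. So fewer than $q^{k-e-1}$ words have a nonzero kernel vector in $K_{12}$. A word of rank $r$ lies in $\cC_{34}$ for $q^{2e}$ pairs $(v_3,v_4)$. For almost all pairs, $\cC_{34}$ contains at least $\frac12q^{k-2n+e}$ words of rank $r$. At most $2q^{2n-1}$ of these pairs can therefore have $K_{12}\cap K_{34}\ne0$.

\emph{Step 3: $\dim K_{123}\le3e/2$.}
By Step 2, $\cC_{1234}$ fits in $(n-2e)\times(n-2e)$. Shortening successively at $v_1,\dots,v_4$ lowers the dimension by at most $n$, $r$, $r$ and $n-2e$. For the last value, note that $v_4^\perp$ with respect to $\cC_3$ is $\rad_W\cC_{34}$, so $v_4^\perp$ with respect to $\cC_{123}$ contains $\rad_W\cC_{12}\oplus\rad_W\cC_{34}$. Hence
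\[
  \dim\cC_{1234}\ge(N-2)(n-2e)-\delta>(N-3)(n-2e).
\]
By Proposition~\ref{prop:rank}, $\cC_{1234}$ has a word of rank $n-2e$, and so $\dim K_{1234}=2e$.

As a code of size $r\times r$, $\cC_{12}$ has defect at most $\delta<r-e$. Lemma~\ref{lem:ordinary}(d), applied to it, gives $K_{123}\cap K_{124}=K_{12}$. Thus $\dim K_{123}+\dim K_{124}\le3e$. Since $v_3$ and $v_4$ vary independently, the assertion follows.

\emph{Step 4: $\dim K_1=e/2$.}
By Step 3, both $K_{12}\cap K_{13}$ and $K_{12}\cap K_{14}$ have dimension at least $e/2$. Both lie in $K_{12}\cap K_{134}$. This subspace of $K_{134}$ meets $K_{34}$ trivially, so it has dimension at most $e/2$. Hence $e=2f$ is even, and $S=K_{12}\cap K_{13}$ has dimension $f$ and lies in $K_{14}$ for almost all $v_4$. By $(*)$, the corresponding codes $\cC_{14}$ span $\cC_1$. So $S\subseteq K_1$, and the reverse inclusion is clear.

\emph{Step 5: the shortened codes are alternating.}
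Lemma~\ref{lem:field} makes $V$ a vector space over $\F=\F_{q^f}$. It also gives an additive bijection $\phi:V\to W$ such that, for each $\lambda\in\F$, we have $\phi(\lambda x)\in\rad_W\cC_x$ for almost all $x$.

Let $B\in\cC_1$ and $\lambda\in\F$. For almost all $x$, the code $\cC_{v_1,x}$ has a word of rank $r$, and Lemma~\ref{lem:regular}(a) gives
\begin{equation}\label{eq:isotropic}
  B(x,\phi(\lambda x))=0 .
\end{equation}
The left-hand side has vanishing third differences in $x$. So its value at any given point is a signed sum of its values at seven uniformly distributed points, and \eqref{eq:isotropic} holds for all $x$.

Let $\cA$ be the space of bilinear forms satisfying \eqref{eq:isotropic} for all $x$ and $\lambda$. Then $\cC_1+\cC_2\subseteq\cA$, so $\rad_W\cA=0$ by Lemma~\ref{lem:ordinary}(d). Polarization gives $B(x,\phi(\lambda y))=-B(y,\phi(\lambda x))$ for $B\in\cA$. With $\lambda=1$ this shows that $\phi(cy)-c\phi(y)\in\rad_W\cA$ for $c\in\fq$. So $\phi$ is $\fq$-linear, and we use it to identify $W$ with $V$. Then $B(x,\lambda y)=-B(y,\lambda x)=B(\lambda x,y)$. Hence $\cA$ is the space of traces of alternating $\F$-bilinear forms.

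\emph{Step 6: $\cC\subseteq\cA$.}
Put $\cE=\cC\cap\cA$. We have $\dim\cE\ge\dim(\cC_1+\cC_2)=\dim\cC_2+r\ge k-e$. By \eqref{eq:alt}, the codimension $\gamma$ of $\cE$ in $\cA$ satisfies $\gamma<n/2-e$.

Call $v$ \emph{bad} if $v=0$, or if all words of $\cE$ vanish at $(v,x)$ for some $x\notin\F v$. In the latter case, evaluation at $(v,x)$ is a nonzero linear form on $\cA/\cE$, and it determines the plane $\F v+\F x$. So there are at most $q^{\gamma+e}<q^{n/2}$ bad vectors.

Let $B\in\cC$. The condition $B(v,\F v)=0$ consists of $f$ homogeneous quadratic equations in $v$. Warning's second theorem~\cite{Warning} states that a solvable system in $n$ variables over $\fq$ whose degrees sum to $D<n$ has at least $q^{n-D}$ solutions. So there are at least $q^{n-e}>q^{n/2}$ solutions, and we choose one, $v$, that is not bad. The forms $A(v,\cdot)$ with $A\in\cE$ fill the annihilator of $\F v$. After subtracting a word of $\cE$, we may thus assume that $B\in\cC_v$.

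For every $x\notin\F v$, the code $\cE_{v,x}$ fits in $r\times r$. By \eqref{eq:alt}, its dimension is at least
\[
  (N-1)r-\frac r2-\gamma>(N-2)r .
\]
By Proposition~\ref{prop:rank} it has a word of rank $r=\rho(\cC_v)$, and both kernels of this word are $\F v+\F x$. By Lemma~\ref{lem:regular}(a), $B$ vanishes on $(\F v+\F x)\times(\F v+\F x)$. These planes cover $V$, so $B\in\cA$.
\end{proof}

Propositions~\ref{prop:I} and~\ref{prop:II} prove Theorem~\ref{thm:main}.

\section{Sharpness of the thresholds}\label{sec:sharp}

\begin{example}\label{ex:twist}
Let $M\ge N\ge2$ and $q^e>4$. Choose an $\fq$-linear bijection $g$ of $\fqe$ that fixes $1$ and is not a field automorphism. On $V=\fqe^N$ and $W=\fqe^{M-1}\oplus\fqe$, consider the forms
\[
  A\bigl(v,(w,y)\bigr)=\Tr_{q^e/q}\bigl(F(v,w)+c\,g(v_1)\,y\bigr),
\]
where $v_1$ is the first coordinate of $v$, the form $F$ is $\fqe$-bilinear, and $c\in\fqe$. They form a code of dimension $e(MN-N+1)$. It is $e$-divisible, because every $\ker_VA$ is an $\fqe$-subspace.

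Suppose that the code is an expansion for some structures on $V$ and $W$. Each scalar then acts by a pair of maps $(S,T)$ with $A(Sv,z)=A(v,Tz)$ for all words $A$. The map $S$ preserves every $\ker_VA$, and hence every $\fqe$-subspace of $\fqe^N$. So it is multiplication by some $\lambda\in\fqe$, and all $\lambda$ occur. The map $T$ preserves $0\oplus\fqe$, which is the radical in $W$ of the subcode $c=0$. The words with $F=0$ now give $g(\lambda x)y=g(x)T(y)$ for all $x,y$. Hence $g(\lambda x)=g(\lambda)g(x)$, contrary to the choice of $g$.
\end{example}

\begin{example}\label{ex:alt}
Let $e=2f$ and $M=N\ge2$, and let $\cA$ be the full code of alternating type. For $v\neq0$, the radical $\rad_V\cA_v=\F_{q^f}v$ has dimension $e/2$. In an expansion from $\fqe$, the radicals of all subcodes have dimension divisible by $e$. So $\cA$ is not such an expansion.
\end{example}

\begin{corollary}\label{cor:threshold}
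Let $m=Me$ and $n=Ne$ with $M\ge N\ge3$, and let $q\ge c_04^m$. Let $\kappa$ be the largest dimension of an $e$-divisible code of size $n\times m$ that is not an expansion from $\fqe$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M>N$, then $\kappa=e(MN-N+1)$.
\item If $M=N\ge4$ and $e$ is even, then $\kappa=e(N^2-N/2)$.
\item In the remaining cases, $e(N^2-N+1)\le\kappa\le e(N^2-N+2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main} and \eqref{eq:alt}, since $N^2-N/2\ge N^2-N+2$ precisely when $N\ge4$. The lower bounds are given by Examples~\ref{ex:twist} and~\ref{ex:alt}.
\end{proof}

\begin{remark}
We have not determined $\kappa$ in case (iii) or for $N=2$. We also do not know whether the bound $mn/e$ holds over every finite field when $m<5n/2$. The stronger bound $m\lfloor n/e\rfloor$ cannot hold without some hypothesis, since there is a four-dimensional space of $3\times3$ matrices of constant rank $2$ over $\F_2$~\cite{Beasley}. The exponential condition on $q$ in Theorem~\ref{thm:main} comes only from the use of B\'ezout's theorem in Proposition~\ref{prop:terracini}.
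\end{remark}

\end{document}
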